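\documentclass[prd,preprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\Sys}{{\rm S}}
\newcommand{\Env}{{\rm E}}
\newcommand{\rmI}{{\rm I}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Non-Markovian dynamics of bottomonia in the QGP\\ beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The master equations used for quarkonia in the QGP are of second order in the dipole coupling. This includes the recent ones that keep the memory of the medium or avoid expanding in the binding energy over the temperature. We go beyond this order for a Gaussian chromoelectric field. For an exponential correlator we prove two-sided bounds on the exact survival probability, with all quantum jumps, for any state, coupling and temperature history. The bounds are computed from a finite set of time-local equations, and they close as the set is enlarged. We also bound the contribution of the jumps separately. We then derive the decay rate of $\Upsilon(1S)$ through fourth order for a general correlator. For the exponential correlator with a long memory time $\tau_\Env$, the rate is $\tau_R^{-1}(1+22.4\,\tau_\Env/\tau_R)$, where $\tau_R^{-1}$ is the second-order rate. Part of the correction comes from the octet-octet vertex and is absent from every second-order master equation. Neglecting the octet potential, we obtain this part in closed form for all $\tau_\Env$. For $\tau_\Env=1/T$ and $\kappa=4T^3$ it raises the width by $25\%$ at $T=345$ MeV.
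\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A bottomonium state that crosses the Quark-Gluon Plasma (QGP) is affected by colour screening~\cite{MS}, by the absorption of gluons~\cite{Peskin} and by scattering off thermal partons~\cite{Laine}. If the state is small compared with the thermal wavelength, potential Non-Relativistic QCD (pNRQCD)~\cite{pNRQCD,BGVP} organizes these effects in a multipole expansion. The leading interaction $H_\rmI$ is a chromoelectric dipole coupling. It converts a colour singlet pair into an octet and back, and it also acts within the octet.

The pair is usually treated as an open quantum system~\cite{reviews}. Three time scales matter: the intrinsic time $\tau_\Sys\sim1/E_b$, with $E_b$ the binding energy, the memory time $\tau_\Env\sim1/T$ of the medium, and the relaxation time $\tau_R$. For $\tau_\Sys\ll\tau_R$ one arrives at Boltzmann equations~\cite{YaoMehen}. For $\tau_\Env\ll\tau_\Sys$ one arrives at Lindblad equations, which are known at leading order (LO)~\cite{LO} and next-to-leading order (NLO)~\cite{NLO} in $E_b/T$.

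For $\Upsilon(1S)$, $\tau_\Env$ and $\tau_\Sys$ are comparable. Vyshakh and Sharma~\cite{VS} therefore solved the Redfield equation with an exponential memory kernel, and found that the suppression depends strongly on $\tau_\Env$. They left out the quantum jumps, which return probability to the bound states. Brambilla, Lin, Magorsch and Vairo~\cite{AO} have since included jumps, excited states and a more realistic spectral function, to all orders in $E_b/T$. They keep the Born and Markov approximations and discard the part of the generator that violates positivity. A universal Lindblad equation for any $E_b/T$ was derived in Ref.~\cite{ULE}, following Ref.~\cite{NR}. See Ref.~\cite{YaoHP} for a survey that includes other non-Markovian work.

The generators of these master equations are all of second order in $H_\rmI$. The usual justification is $\tau_\Env\ll\tau_R$, but this does not tell us the size of the error. General error bounds such as those of Refs.~\cite{ML,Woods} involve the norm of the coupling operator, which is infinite for a dipole. The closest work that goes beyond second order is that of Sharma and Tiwari~\cite{ST}. They sampled a Gaussian field with a finite correlation time numerically, keeping orbital angular momenta $l\le1$.

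In this paper we treat the model of Ref.~\cite{VS} without the Born, Markov and no-jump approximations, taking the field to be Gaussian. The main result is Eq.~\ref{eq:main}. It encloses the exact survival probability in an interval that is computed from a truncated hierarchy of equations, contains no operator norm, and can be made arbitrarily narrow. Equation~\ref{eq:jump} bounds the contribution of the jumps. To our knowledge, these are the first such bounds for quarkonia beyond the Born approximation. We also calculate the first correction to the Born rate, including the jumps (Eqs.~\ref{eq:rate}--\ref{eq:22}). Its coefficient is large, so that $\tau_\Env\ll\tau_R$ must hold by a wide margin.

Several of our tools are known. The hierarchy is due to Kubo and Tanimura~\cite{Kubo}, and its convergence has been studied in Refs.~\cite{Vadimov,ZC}. Errors of Lindblad equations are estimated from the computed solution in Ref.~\cite{ERR}. Weighting a residual by the inverse generator of the noise comes from the theory of Markov processes~\cite{KLO}, and pairing it with an adjoint solution comes from numerical analysis~\cite{BR}. Two-gluon dissociation and transition rates were calculated for on-shell thermal gluons in Ref.~\cite{He}.

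Our results have the following limitations.
\begin{enumerate}
\item We take the field to be Gaussian, with one correlator for all colour transitions. In QCD, connected four-point functions and higher multipoles also contribute at order $r^4$.
\item The two-sided bounds use the real correlator of Ref.~\cite{VS}, which does not obey detailed balance. The lower bound extends to sums of complex exponentials, and the fourth-order formula extends to thermal correlators.
\item We perform no simulations and give no new $R_{\rm AA}$. The bounds at strong coupling require a numerical solution of the truncated equations. Every number we quote is the value of a closed expression.
\end{enumerate}

In Sec.~\ref{sec:formalism} we define the model and its hierarchy, and in Sec.~\ref{sec:bounds} we prove the bounds. Section~\ref{sec:results} gives results for static and evolving media. The longer calculations are in Appendices~\ref{app:uniform}--\ref{app:finite}.

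\section{\label{sec:formalism}Formalism}

The colour states of the pair are the singlet $|s\rangle$ and the octet $|a\rangle$, with Hamiltonians $h_{s,o}=p^2/M+v_{s,o}(r)$. For $N_c=3$,
\begin{align}
H_\Sys&=h_s|s\rangle\langle s|+h_o|a\rangle\langle a|\;,\qquad H_\rmI=\lambda(t)\,x_\mu(t)V_\mu\;,\nonumber\\
V_{ia}&=\frac{r_i}{\sqrt8}\Bigl(|s\rangle\langle a|+|a\rangle\langle s|+\sqrt{\tfrac32}\,d_{abc}|b\rangle\langle c|\Bigr)\;.
\label{eq:H}
\end{align}
This is the dipole interaction of Ref.~\cite{VS}, with $\lambda x_{ia}/\sqrt8=-gE^a_i/\sqrt6$. The index $\mu=(i,a)$ takes $3(N_c^2-1)=24$ values, and repeated indices are summed.

The $x_\mu$ are independent Ornstein--Uhlenbeck processes of unit variance, $dx_\mu=-\Omega x_\mu dt+\sqrt{2\Omega}\,dW_\mu$. We denote averages over them by $\llangle\cdot\rrangle$. For $t>t'$ the chromoelectric correlator is then
\begin{equation}
\Gamma(t,t')=\lambda(t)\lambda(t')\exp\Bigl(-\int_{t'}^t\Omega\Bigr)\;,\qquad
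\Omega=\frac1{\tau_\Env}=\frac{T}{\xi_\Env}\;,\qquad \lambda^2=\frac{\kappa\Omega}2\;,
\label{eq:corr}
\end{equation}
with $\kappa=\hat\kappa T^3$. In a static medium this is the correlator of Ref.~\cite{VS}. In an evolving medium it agrees with theirs through first order in the time derivative of $T$. We allow any continuous positive $\lambda(t)$ and $\Omega(t)$.

We will need the action of two vertices on a singlet,
\begin{equation}
V_\nu V_\mu|s\rangle=r^2\,\mathcal T_{\mu\nu}\;,\qquad
\mathcal T_{ia,jb}=\frac{\hat r_i\hat r_j}{8}\Bigl(\delta_{ab}|s\rangle+\sqrt{\tfrac32}\,d_{abc}|c\rangle\Bigr)\;.
\label{eq:T}
\end{equation}
It is symmetric in $\mu$ and $\nu$. Since $d_{abc}d_{abc}=40/3$, the singlet and octet parts of $\sum|\mathcal T_{\mu\nu}|^2$ are $1/8$ and $5/16$. On an $S$-wave, $\hat r_i\hat r_j$ gives $l=0$ and $l=2$ with weights $1/3$ and $2/3$. The weights of $2\sum|\mathcal T_{\mu\nu}|^2$ in the channels $c=(\text{colour},l)$ are therefore
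\begin{equation}
p_{s0}=\tfrac1{12}\;,\quad p_{s2}=\tfrac16\;,\quad p_{o0}=\tfrac5{24}\;,\quad p_{o2}=\tfrac5{12}\;,\qquad \textstyle\sum_cp_c=\tfrac78\;.
\label{eq:p}
\end{equation}

For each history of the field the pair evolves unitarily, $\Psi(t)=U(t,0)\psi_i$. For normalized initial and final states $\psi_i$ and $\psi_f$ we define
\begin{equation}
\mathcal A=\langle\psi_f|\Psi(t_f)\rangle\;,\qquad P=\llangle|\mathcal A|^2\rrangle\;,\qquad A=\llangle\mathcal A\rrangle\;.
\end{equation}
$P$ is the exact probability, and it is the survival probability if $\psi_f=\psi_i$. For $\tau_\Env\to0$, $|A|^2$ becomes the LO result without jumps. We therefore call $P-|A|^2$ the contribution of the jumps.

Let $\varphi(t,x)$ be the average of $\Psi(t)$ over histories with $x(t)=x$. It obeys~\cite{Kubo}
\begin{equation}
i\partial_t\varphi=K\varphi\;,\qquad K=H_\Sys+\lambda x_\mu V_\mu-i\Omega\hat N\;,\qquad \hat N=-\partial_\mu\partial_\mu+x_\mu\partial_\mu\;.
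\label{eq:hier}
\end{equation}
We write $\langle f,h\rangle$ for the Gaussian average over $x$ of $\langle f(x)|h(x)\rangle$. With this product $x_\mu=b_\mu+b_\mu^\dagger$ and $\hat N=b_\mu^\dagger b_\mu$, where $b_\mu=\partial_\mu$. The eigenspace $\hat N=n$ consists of Hermite polynomials of degree $n$. We call it level $n$ and denote the corresponding component by a subscript.

The conditional average of $|\Psi\rangle\langle\Psi|$ obeys the same equation, with $H_\Sys$ and $V_\mu$ replaced by commutators. These are symmetric for the product ${\rm Tr}(\rho^\dagger\rho')$. Both $A$ and $P$ thus have the form
\begin{equation}
X=\langle\varphi^{\rm out},\varphi(t_f)\rangle\;,\qquad\varphi(0)=\varphi^{\rm in}\;,
\label{eq:X}
\end{equation}
with $\varphi^{\rm in}$ and $\varphi^{\rm out}$ in level $0$. For $X=A$ these are $\psi_i$ and $\psi_f$, and for $X=P$ they are the projectors on these states.

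Keeping levels $0$ and $1$ of the density matrix gives the Born master equation with memory and jumps. Making the interaction-picture density matrix local in time then gives the Redfield equation of Ref.~\cite{VS}.

In the proofs we replace the length $r$ in $V_\mu$ by $\min(r,L)$, so that $V_\mu$ is bounded. The conditional averages then have bounded $x$ derivatives, since each derivative inserts one $V_\mu$ into a unitary evolution. In the interaction picture of $H_\Sys$, this justifies the differentiations below. No constant in our bounds depends on $L$, and explicit values are given for $L\to\infty$.

\section{\label{sec:bounds}Solving the hierarchy}

\subsection{Error of a truncation}

Let $\varphi^{(n)}$ solve Eq.~\ref{eq:hier} with $K$ projected on the levels up to $n$. Let $\bar\varphi^{(n)}$ solve the same problem with $K^\dagger$, backwards from $\bar\varphi^{(n)}(t_f)=\varphi^{\rm out}$. The terms dropped by the projection lie in level $n+1$,
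\begin{equation}
R=\lambda\,b_\mu^\dagger V_\mu\varphi^{(n)}_n\;,\qquad \bar R=\lambda\,b_\mu^\dagger V_\mu\bar\varphi^{(n)}_n\;.
\end{equation}
With $\Omega_n=(n+1)\Omega$, and all time integrals running from $0$ to $t_f$, define
\begin{equation}
\delta_n=\int\frac{\|R\|^2}{\Omega_n}\;,\qquad\bar\delta_n=\int\frac{\|\bar R\|^2}{\Omega_n}\;,\qquad
X_n=\langle\varphi^{\rm out},\varphi^{(n)}(t_f)\rangle-\int\frac{\langle\bar R,R\rangle}{2\Omega_n}\;.
\label{eq:delta}
\end{equation}
These depend only on the truncated solutions. Our main result is that for every $n\ge0$, and for both $X=P$ and $X=A$,
\begin{equation}
|X-X_n|\le\tfrac12\sqrt{\delta_n\bar\delta_n}\;.
\label{eq:main}
\end{equation}

To prove it, let $\zeta=\varphi-\varphi^{(n)}$. Then $i\partial_t\zeta=K\zeta+R$ and $\zeta(0)=0$. The symmetric part of $K$, which contains the dipole, does not change the norm. Hence
\begin{equation}
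\|\zeta(t_f)\|^2+2\int\Omega\,\langle\zeta,\hat N\zeta\rangle=2\,\re\!\int\langle\zeta_{n+1},-iR\rangle\;.
\label{eq:energy}
\end{equation}
The left side is at least $2\int\Omega_n\|\zeta_{n+1}\|^2$. Completing the square gives
\begin{equation}
\int\Omega_n\Bigl\|\zeta_{n+1}+\frac{iR}{2\Omega_n}\Bigr\|^2\le\frac{\delta_n}4\;.
\label{eq:disc}
\end{equation}
Next, $i\partial_t\bar\varphi^{(n)}=K^\dagger\bar\varphi^{(n)}-\bar R$ and $\langle\bar\varphi^{(n)},R\rangle=0$, so that $\partial_t\langle\bar\varphi^{(n)},\zeta\rangle=-i\langle\bar R,\zeta_{n+1}\rangle$. Integrating,
\begin{equation}
X-X_n=-i\int\Bigl\langle\bar R,\;\zeta_{n+1}+\frac{iR}{2\Omega_n}\Bigr\rangle\;.
\end{equation}
The Cauchy--Schwarz inequality and Eq.~\ref{eq:disc} now give Eq.~\ref{eq:main}.

Equation~\ref{eq:disc} also implies $\int\Omega_n\|\zeta_{n+1}\|^2\le\delta_n$, so both sides of Eq.~\ref{eq:energy} are at most $2\delta_n$. Let $\bar\varphi$ be the exact backward solution and $\bar\zeta=\bar\varphi-\bar\varphi^{(n)}$. The same argument with time reversed gives
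\begin{equation}
\|\bar\zeta(0)\|^2+2\int\Omega\,\langle\bar\zeta,\hat N\bar\zeta\rangle\le2\bar\delta_n\;.
\label{eq:back}
\end{equation}

The interval in Eq.~\ref{eq:main} closes at any coupling. On the levels up to $m$, the norm of $\lambda x_\mu V_\mu$ is at most $c\sqrt{m+1}$, where $c$ depends on $L$ and $\max\lambda$. The rest of $K$ generates a contraction that preserves the level. The $k$-th term of the Dyson series is therefore bounded by $(ct_f)^k/\sqrt{k!}$, and only terms with $k\ge n$ reach level $n$. Thus $\delta_n$ and $\bar\delta_n$ are $O(\lambda^{2n+2})$ at fixed $n$. At fixed $\lambda$, $L$ and $t_f$ they fall faster than exponentially in $n$.

The bound on $A$ extends to quantum Gaussian fields with $\Gamma(t,0)=\sum_k\lambda_k^2e^{-(\Omega_k+i\omega_k)t}$ for $t>0$. One uses a copy of $x_\mu$ for each term and adds $\sum_k\omega_k\hat N_k$ to $K$. The Dyson series then has the same Wick contractions as that of $A$. The proof is unchanged if $\Omega_n$ is read as the operator $\sum_k\Omega_k\hat N_k$, and $P\ge|A|^2$ remains true. We have no corresponding upper bound on $P$ for such fields.

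\subsection{Contribution of the jumps}

The hierarchy for $A$ involves wavefunctions only, so it is much smaller than the one for $P$. Let $\psi_i$ and $\psi_f$ be singlet $S$-waves. The level-$1$ truncation has the form
\begin{equation}
\varphi^{(1)}=\frac1{\sqrt{4\pi}\,r}\Bigl(y_0|s\rangle+\frac{y_1}{\sqrt8}\,x_{ia}\hat r_i|a\rangle\Bigr)\;,
\label{eq:ansatz}
\end{equation}
and reduces to two local radial equations,
\begin{equation}
i\partial_ty_0=h_s^{l=0}y_0+\lambda ry_1\;,\qquad i\partial_ty_1=(h_o^{l=1}-i\Omega)y_1+\lambda ry_0\;.
\label{eq:two}
\end{equation}
The backward functions $\bar y_{0,1}$ obey these with $\Omega\to-\Omega$. Equations~\ref{eq:T} and \ref{eq:p} give $\|R\|^2=\frac78\lambda^2\|ry_1\|^2$, and hence
\begin{equation}
\delta_1=\frac7{32}\int\kappa\,\|ry_1\|^2\;,\qquad
A_1=\langle\bar y_0|y_0\rangle_{t_f}-\frac7{64}\int\kappa\,\langle\bar y_1|r^2|y_1\rangle\;,
\label{eq:A1}
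\end{equation}
with $\bar y_1$ in place of $y_1$ for $\bar\delta_1$.

Let $\ell=\int2\Omega\|\bar y_1\|^2\le1$ be the norm lost in the backward evolution. Let $q\le1$ be the largest probability of finding an octet during the exact evolution. We claim that
\begin{equation}
0\le P-|A|^2\le\Biggl(\sqrt{\frac{q\,\ell}{3(N_c^2-1)}}+\sqrt{2\bar\delta_1}\Biggr)^{\!2}\;.
\label{eq:jump}
\end{equation}

The backward solution $\bar\varphi(t,x)$ is the average of $U(t_f,t)^\dagger\psi_f$ given $x(t)=x$. Therefore $\langle\bar\varphi(t,x(t))|\Psi(t)\rangle$ is the mean of $\mathcal A$ given the field up to time $t$. This is a martingale, and by It\^o's formula its increment is $\sqrt{2\Omega}\,\langle\partial_\mu\bar\varphi|\Psi\rangle\,dW_\mu$. The variance of $\mathcal A$ is then $P-|A|^2=J[\bar\varphi]^2$, where
\begin{equation}
J[f]^2={\rm Var}\,\langle f(0,x(0))|\psi_i\rangle+\int2\Omega\sum_\mu\llangle\,|\langle\partial_\mu f|\Psi\rangle|^2\,\rrangle\;.
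\label{eq:J}
\end{equation}
$J$ is a seminorm, so $J[\bar\varphi]\le J[\bar\varphi^{(1)}]+J[\bar\zeta]$. Since $\Psi$ has unit norm and $\sum_\mu\|\partial_\mu f\|^2=\langle f,\hat Nf\rangle$, Eq.~\ref{eq:back} gives $J[\bar\zeta]^2\le2\bar\delta_1$.

For $\bar\varphi^{(1)}$ the first term of Eq.~\ref{eq:J} vanishes, because the part that depends on $x$ is an octet. By Eq.~\ref{eq:ansatz}, the $24$ vectors $\partial_\mu\bar\varphi^{(1)}$ are mutually orthogonal octet states, each with squared norm $\|\bar y_1\|^2/24$. Bessel's inequality bounds the sum in Eq.~\ref{eq:J} by $q\|\bar y_1\|^2/24$. Hence $J[\bar\varphi^{(1)}]^2\le q\ell/24$, which proves Eq.~\ref{eq:jump}.

The origin of the small factor is simple. A singlet can decay through all $24$ components of the field, while a given octet state can return through only one combination of them.

\section{\label{sec:results}Results}

We use the parameters of Ref.~\cite{VS}: $v_s=-4\alpha_s/(3r)$, $v_o=\alpha_s/(6r)$, $M=4.73$ GeV, $\alpha_s=0.468$ and $\hat\kappa=4$. They give $E_b=460.4$ MeV and a Bohr radius $a_0=0.134$ fm. Unless units are shown we set $a_0=E_b=1$. Then $v_s=-2/r$, $v_o=1/(4r)$, the $1S$ state is $\psi=e^{-r}/\sqrt\pi$, and
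\begin{equation}
\Omega=\frac{T}{\xi_\Env E_b}\;,\qquad\lambda^2=\frac{\hat\kappa\,T^4}{2\xi_\Env ME_b^3}=\frac{0.195}{\xi_\Env}\Bigl(\frac T{E_b}\Bigr)^4\;.
\end{equation}

\subsection{Static medium}

Write $(f,h)=\int d^3r\,fh$, without complex conjugation, and define
\begin{equation}
D_c(\omega)=\frac1{h_c+1+\omega-i0}\;,\qquad u(\omega)=r\,D_{o1}(\omega)\,r\psi\;,\qquad\alpha(\omega)=(\psi,u(\omega))\;,
\end{equation}
where $h_c$ is the Hamiltonian in the channel $c$. The second-order width is $w_2=1/\tau_R=2\lambda^2\,\im\alpha(-i\Omega)$.

At weak coupling the argument of Sec.~\ref{sec:bounds} can be completed without solving Eq.~\ref{eq:two}. In Appendix~\ref{app:uniform} we prove that for sufficiently small $\lambda$ the exact $1S$ survival probability obeys
\begin{equation}
e^{-w_2t_f}-C\lambda^2\le P\le e^{-w_2t_f}+\frac{(1-e^{-w_2t_f})^2}{24}+C\lambda
\label{eq:uniform}
\end{equation}
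for all $t_f$. The constant $C$ depends only on $\Omega$. This justifies the neglect of jumps in Ref.~\cite{VS} at weak coupling, up to the term displayed. To see how weak the coupling must be, we calculate the next order.

\subsection{\label{sec:fourth}Decay rate at fourth order}

Here we allow any stationary Gaussian field, with $\Gamma(t,0)=\int_\omega e^{-i\omega t}$ and $\int_\omega\equiv\int d\omega\,G(\omega)/(2\pi)$. The spectrum $G\ge0$ is assumed smooth and integrable, so a spectrum that grows in the ultraviolet needs a cutoff. It may obey the thermal relation $G(\omega)=e^{\omega/T}G(-\omega)$.

We define the decay rate as the large-time slope of $-\ln P$, order by order in $H_\rmI$. The perturbative calculation in Appendix~\ref{app:fourth} gives
\begin{equation}
\frac1{\tau_{1S}}=-2\,\im(z_2+z_4)-W_{1S}\;,\qquad z_2=-\int_\omega\alpha(\omega)\;,
\label{eq:rate}
\end{equation}
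where, with $u_+=u(\omega)+u(\omega')$,
\begin{align}
z_4&=-\int_\omega\int_{\omega'}\Bigl[\alpha(\omega)\alpha'(\omega')+\bigl(u(\omega),\hat Du(\omega')\bigr)+\frac14\sum_cp_c\bigl(u_+,D_c(\omega+\omega')u_+\bigr)\Bigr]\;,\label{eq:z4}\\
W_n&=\frac1{48}\int\frac{d\omega}{2\pi}\,G(\omega)G(\Delta_n-\omega)\,\bigl|\alpha_n(\omega)+\alpha_n(\Delta_n-\omega)\bigr|^2\;.\label{eq:W}
\end{align}
Here $\alpha'=d\alpha/d\omega$, and $\hat D$ is $D_{s0}(0)$ with the $1S$ pole removed. $W_n$ is the rate at which the jumps populate the singlet $S$-state $n$, with $\alpha_n=(\psi_n,u)$ and $\Delta_n=\epsilon_{1S}-\epsilon_n$.

The channels $o0$ and $o2$ in Eq.~\ref{eq:z4} contain the octet-octet vertex. No master equation of second order in $H_\rmI$ reproduces them, with or without jumps. In such an equation this vertex acts only after one second-order step into the octet and before another back to the singlet. It therefore enters $P$ at sixth order. The jumps themselves first contribute at fourth order, the same order as these missing terms.

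For the exponential correlator, $G=2\lambda^2\Omega/(\omega^2+\Omega^2)$. When the memory is long, $\Omega\ll1$, all the matrix elements reduce to integrals of polynomials (Appendix~\ref{app:long}). To leading order in $\Omega$ we find
\begin{equation}
\frac1{\tau_{1S}}=\frac1{\tau_R}\bigl(1+45.0\,\lambda^2+\dots\bigr)=\frac1{\tau_R}\Bigl(1+22.4\,\frac{\tau_\Env}{\tau_R}+\dots\Bigr)\;.
\label{eq:22}
\end{equation}
The octet-octet vertex supplies $16.6$ of the coefficient $45.0$. In this limit the Born rate is accurate to $10\%$ only if $\tau_R\gtrsim220\,\tau_\Env$. The coefficient is large because the intermediate states are large. The first octet state already has $\langle r^2\rangle=12.3$, compared with $3$ for the $1S$ state.

At QGP temperatures $\Omega$ is not small. If we set $v_o=0$, the octet-octet term $w_4^{oo}$ of the width has a closed form for every $\Omega$ (Appendix~\ref{app:finite}),
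\begin{equation}
\frac{w_4^{oo}}{w_2}=\frac58\,\lambda^2\,\frac{\im I(-i\Omega)}{\im\alpha(-i\Omega)}\;,
\label{eq:ratio}
\end{equation}
with
\begin{align}
\alpha(\omega)&=\frac{256}{\omega^6}\Bigl[(1+\omega)^{3/2}-1-\frac{3\omega}2-\frac{3\omega^2}8+\frac{\omega^3}{16}-\frac{3\omega^4}{128}+\frac{3\omega^5}{256}\Bigr]\;,\label{eq:alpha}\\
I(\omega)&=\frac1{\omega^{10}}\Bigl[\frac{64(464+984\omega+594\omega^2+79\omega^3)}{\sqrt{1+\omega}}-4(25+90\omega+83\omega^2)\sqrt{1+2\omega}-Q(\omega)\Bigr]\;,\label{eq:I}\\
Q(\omega)&=29596+47668\omega+17022\omega^2+182\omega^3+\tfrac{433}2\omega^4-\tfrac{201}2\omega^5+\tfrac{159}4\omega^6-\tfrac{45}4\omega^7\;.\nonumber
\end{align}
For $\Omega\to0$ the ratio is $18.0\,\lambda^2$, against $16.6\,\lambda^2$ with the octet potential. Neglecting $v_o$ is thus a $9\%$ effect in that limit.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Omega$ & $T$ (MeV) & $\lambda^2$ & $\im\alpha$ & $\im I$ & $w_4^{oo}/w_2$\\
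\hline
$1/2$ & $230$ & $0.0122$ & $0.501$ & $6.57$ & $0.10$\\
$3/4$ & $345$ & $0.0616$ & $0.665$ & $4.34$ & $0.25$\\
$1$ & $460$ & $0.195$ & $0.766$ & $2.36$ & $0.37$\\
\hline
\end{tabular}
\caption{\label{tab:oo}The octet-octet correction to the $\Upsilon(1S)$ width from Eq.~\ref{eq:ratio}, for $\xi_\Env=1$, $\hat\kappa=4$ and $v_o=0$.}
\end{table}

Table~\ref{tab:oo} shows the correction for $\xi_\Env=1$. It is one term of the fourth order, and we have not evaluated the others at finite $\Omega$. At the higher temperatures its size indicates that the expansion should be replaced by Eq.~\ref{eq:main}.

\subsection{Regeneration of $\Upsilon(2S)$}

Equation~\ref{eq:W} also gives the leading rate for $1S\to2S$. For the exponential correlator with $\Omega\to0$ (Appendix~\ref{app:long}),
\begin{equation}
W_{2S}=18.2\,\lambda^4\Omega\;.
\label{eq:2S}
\end{equation}
The field supplies the $1S$--$2S$ splitting in one step, and its static part supplies the second vertex. The intermediate octet is virtual.

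In the universal Lindblad equation~\cite{NR,ULE}, each jump instead carries $\sqrt G$ at the frequency of a singlet-octet transition. Here these frequencies are at least $1/4$ in magnitude, so $G=O(\lambda^2\Omega)$ for both jumps. With the same correlator, that equation gives a rate $O(\lambda^4\Omega^2)$ and misses the leading term. The $2S$ state is broad at QGP temperatures, so Eq.~\ref{eq:2S} is a test of master equations and not a prediction for its yield.

\subsection{Evolving background}

The bounds of Sec.~\ref{sec:bounds} hold for any $T(t)$, including one taken along a trajectory in a hydrodynamic medium. For an eigenstate $\psi_i=\psi_f$ and $n=0$, they give $\delta_0=\bar\delta_0=\frac12\langle r^2\rangle\int\kappa$ and $|A|\ge1-\delta_0$. Hence
\begin{equation}
1-P\le\langle r^2\rangle\int\kappa\,dt\;.
\end{equation}
For Bjorken flow starting at $t_0$, the integral is $\hat\kappa T_0^3t_0\ln(t_f/t_0)$. No choice of memory time can make the loss exceed the LO loss linearized in $\kappa$.

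For $n=1$, put $\sigma=\frac12(\delta_1\bar\delta_1)^{1/2}$. Equations~\ref{eq:main} and \ref{eq:jump} combine to
\begin{equation}
\bigl[\max(|A_1|-\sigma,0)\bigr]^2\le P\le(|A_1|+\sigma)^2+\Bigl(\sqrt{q\ell/24}+\sqrt{2\bar\delta_1}\Bigr)^2\;.
\label{eq:sandwich}
\end{equation}
One may take $q=1$. Alternatively, $q\le1-\min_t|A(t)|^2$, where $A(t)$ is the mean amplitude to remain in $\psi_i$ and is itself bounded by Eq.~\ref{eq:main}. Everything then follows from Eq.~\ref{eq:two}, which requires no convolution over the past.

We can estimate the size of $\sigma$. In a static medium with $\psi_f=\psi_i$ real, $\sigma$ divided by the amplitude loss $\ell/2$ is $\frac7{64}\kappa\tau_\Env\langle r^2\rangle_1$, where $\langle r^2\rangle_1$ is the time-averaged size of $y_1$. The weak-coupling, long-memory value $\langle r^2\rangle_1=12.3$ gives about $15\%$ at $T=250$ MeV and $\xi_\Env=1$. Better accuracy, or a higher temperature, calls for $n\ge2$.

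Finally, let $\tau_\Env\to0$ at fixed $\kappa$ and $L$. Then $\|y_1\|\le\lambda L/\Omega\to0$, so $\delta_1$ and $\bar\delta_1$ vanish, and $y_0$ evolves with $h_s-i\kappa r^2/2$. Both $q$ and $\ell$ are at most $1-P_{\rm nj}$, where $P_{\rm nj}=|A|^2$ is the result without jumps. The solution of the LO Lindblad equation therefore obeys
\begin{equation}
P_{\rm nj}\le P\le P_{\rm nj}+\tfrac1{24}(1-P_{\rm nj})^2\;.
\end{equation}
For $P_{\rm nj}=1/2$ the jumps add at most $0.011$. They can dominate only if $P_{\rm nj}<1/24$. This accounts, at LO, for the observation that jumps matter little for $\Upsilon(1S)$ and much more for the strongly suppressed excited states~\cite{LO,NLO,AO}.

\section{\label{sec:conclusion}Conclusions}

We have bounded the exact survival probability of quarkonia in a Gaussian chromoelectric field with exponential memory. The bounds include all jumps and all orders in the dipole coupling, and hold for any temperature history. The simplest useful version needs two radial equations (Eq.~\ref{eq:sandwich}), and higher truncations reduce the error to any desired size (Eq.~\ref{eq:main}).

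The first correction to the Born rate is large. It is $22.4\,\tau_\Env/\tau_R$ for long memory, and for $\tau_\Env=1/T$ the octet-octet vertex alone adds $10\%$ to $37\%$ to the width between $230$ and $460$ MeV. Restoring the jumps in a second-order equation, or resumming $E_b/T$, does not recover this term. Within the model, it would shift a value of $\kappa$ fitted with such an equation.

The next steps are to solve the hierarchy in hydrodynamic backgrounds and to evaluate Eq.~\ref{eq:z4} with a thermal spectral function. An upper bound on $P$ for fields that obey detailed balance remains open, as does the size of the non-Gaussian terms in QCD.

\appendix

\section{\label{app:uniform}Bound for all times}

Here we prove Eq.~\ref{eq:uniform}. Shift $H_\Sys$ so that $\psi$ has zero energy. Let $z=-\lambda^2\alpha$, with $\alpha$ and $u$ evaluated at $\omega=-i\Omega$, and define
\begin{equation}
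\chi_\mu=(H_\Sys-i\Omega)^{-1}V_\mu\psi\;,\qquad\eta=(H_\Sys-z)^{-1}(u-\alpha\psi)\;,\qquad F=\psi-\lambda x_\mu\chi_\mu+\lambda^2\eta\;.
\end{equation}
Note that $w_2=-2\,\im z=2\lambda^2\Omega\sum_\mu\|\chi_\mu\|^2$.

All the norms we need are bounded uniformly for $L\ge1$ and small $\lambda$. The radial heat kernel of $h_o$ is positive, so $|u|$ is bounded pointwise by its value at $\Omega=0$ and $L=\infty$. This is a polynomial times $e^{-r}$ (Appendix~\ref{app:long}). The source of $\eta$ is orthogonal to $\psi$, and the singlet gap is $3/4$, so $\|\eta\|$ and $\|\nabla\eta\|$ are bounded. The same then holds for $\|r\eta\|$, because $r_i\eta$ is a $P$-wave with $(H_\Sys-z)r_i\eta=r_i(u-\alpha\psi)-2\nabla_i\eta$. Finally, $w_2/\lambda^2$ is positive and continuous for $1\le L\le\infty$, and so is bounded below.

Using $V_\mu\chi_\mu=u$, the level-$0$ part of $(K-z)F$ cancels exactly, and
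\begin{equation}
R_F\equiv(K-z)F=\lambda^3x_\mu(V_\mu\eta-\alpha\chi_\mu)-\lambda^2(x_\mu x_\nu-\delta_{\mu\nu})V_\nu\chi_\mu\;.
\end{equation}
Take the trial solutions $f=e^{-izt}F$ and $\bar f=e^{iz^*(t_f-t)}F^*$. Their residuals $R$ and $\bar R$ are $R_F$ and $R_F^*$ times the same exponentials. Both satisfy $\int\|R\|^2/\Omega\le\|R_F\|^2/(\Omega w_2)=O(\lambda^2)$.

Let $\zeta=\varphi-f$, so that $\|\zeta(0)\|=O(\lambda)$. Since $R$ has no level-$0$ part, $2|\langle\zeta,R\rangle|\le\Omega\langle\zeta,\hat N\zeta\rangle+\|R\|^2/\Omega$. The norm identity used in Eq.~\ref{eq:energy} then gives
\begin{equation}
\|\zeta(t_f)\|^2+\int\Omega\langle\zeta,\hat N\zeta\rangle=O(\lambda^2)\;,
\label{eq:zeta}
\end{equation}
and likewise for $\bar\zeta=\bar\varphi-\bar f$ with time reversed.

Now use $\psi=\bar f(t_f)+\bar\zeta(t_f)$ and $\partial_t\langle\bar f,\zeta\rangle=-i\langle\bar R,\zeta\rangle-i\langle\bar f,R\rangle$. This gives
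\begin{equation}
A-e^{-izt_f}=\langle\bar\zeta,\zeta\rangle_{t_f}-e^{-izt_f}\langle F^*-\psi,F-\psi\rangle-i\int\langle\bar R,\zeta\rangle-it_fe^{-izt_f}\langle F^*,R_F\rangle\;.
\end{equation}
The first three terms are $O(\lambda^2)$ by Eq.~\ref{eq:zeta} and the Cauchy--Schwarz inequality. So is the last, because $\langle F^*,R_F\rangle=O(\lambda^4)$ and $t_fe^{-w_2t_f/2}\le1/w_2$. Hence $|A|^2=e^{-w_2t_f}+O(\lambda^2)$ uniformly in $t_f$, which gives the lower bound.

For the upper bound, Eq.~\ref{eq:zeta} for $\bar\zeta$ gives $J[\bar\zeta]=O(\lambda)$. Bessel's inequality gives $J[\bar f]^2\le q(1-e^{-w_2t_f})/24$, as in Sec.~\ref{sec:bounds}. The lower bound at earlier times gives $q\le1-e^{-w_2t_f}+O(\lambda^2)$. Inserting these in $P\le|A|^2+(J[\bar f]+J[\bar\zeta])^2$ completes the proof.

\section{\label{app:fourth}Fourth-order rate}

A stationary Gaussian field can be represented by oscillators with frequencies of both signs, all in their vacuum:
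\begin{equation}
H_\rmI=V_\mu\int d\omega\,\sqrt{G(\omega)/2\pi}\;\bigl[b_\mu(\omega)+b^\dagger_\mu(\omega)\bigr]\;.
\end{equation}
At large times $\ln A\simeq-i(\epsilon_{1S}+z_2+z_4)t_f$, where $z_2$ and $z_4$ are the Rayleigh--Schr\"odinger shifts with outgoing boundary conditions.

The first-order state has one quantum and the wavefunction $-D_{o1}(\omega)V_\mu\psi$. It gives $z_2$ in Eq.~\ref{eq:rate}, and its bilinear norm is $-\int_\omega\alpha'(\omega)$. The normalization term of fourth-order perturbation theory is $-z_2$ times this norm, which is the first term of Eq.~\ref{eq:z4}.

A second vertex produces $\mathcal T_{\mu\nu}u(\omega)$. If it absorbs the quantum, then $\mathcal T_{\mu\mu}=|s\rangle$ leaves a singlet $S$-wave, which gives the second term. If it emits another quantum, the symmetry of $\mathcal T_{\mu\nu}$ makes the two-quantum wavefunction $\frac12\mathcal T_{\mu\nu}u_+$. Contracting the two quanta in both ways and using Eq.~\ref{eq:p} gives the third term. It contains both the nested and the crossed diagrams.

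The difference $P-|A|^2$ is the probability of ending in $\psi$ with some quanta excited. Colour conservation forbids a single quantum, so this difference starts at fourth order. The golden rule for two quanta and the final state $\psi_n$ gives
\begin{equation}
W_n=2\pi\,\frac{p_{s0}}4\int_\omega\int_{\omega'}\delta(\omega+\omega'-\Delta_n)\,|(\psi_n,u_+)|^2\;,
\end{equation}
which is Eq.~\ref{eq:W}. Through fourth order $\ln P=\ln|A|^2+(P-|A|^2)$, and Eq.~\ref{eq:rate} follows.

\section{\label{app:long}Long memory}

For the exponential correlator we close the contours of Eq.~\ref{eq:z4} in the lower half plane. With $u$ and $\alpha$ at $\omega=-i\Omega$,
\begin{equation}
z_4/\lambda^4=-\alpha\alpha'-(u,\hat Du)-\sum_cp_c\bigl(u,D_c(2\omega)u\bigr)\;.
\label{eq:z4exp}
\end{equation}
Expand $u=u_1-\omega u_2+\dots$ and $\alpha=m_1-m_2\omega+m_3\omega^2+\dots$, where $u_k=rD_{o1}(0)^kr\psi$ and $m_k=(\psi,u_k)$. Then $w_2=2\Omega\lambda^2m_2$ to leading order.

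The $1S$ pole in the channel $s0$ contributes $-\alpha^2/(24\omega)$ to Eq.~\ref{eq:z4exp}. It adds to the rate
\begin{equation}
\frac{\lambda^4}{12\Omega}\bigl[m_1^2-(m_2^2+2m_1m_3)\Omega^2+O(\Omega^4)\bigr]\;.
\end{equation}
In $W_{1S}$ we use $|\alpha(\omega)+\alpha(-\omega)|^2=4(m_1^2+2m_1m_3\omega^2)+O(\omega^4)$, together with $\int\frac{d\omega}{2\pi}G^2=\lambda^4/\Omega$ and $\int\frac{d\omega}{2\pi}\omega^2G^2=\lambda^4\Omega$. The remainder contributes $O(\lambda^4\Omega^2)$, so
\begin{equation}
W_{1S}=\frac{\lambda^4}{12\Omega}\bigl[m_1^2+2m_1m_3\Omega^2+O(\Omega^3)\bigr]\;.
\end{equation}
The $1/\Omega$ terms describe a loss of phase with no loss of population, and they cancel in Eq.~\ref{eq:rate}.

The rest of Eq.~\ref{eq:z4exp} is real and analytic near $\omega=0$. It contributes $2\Omega\lambda^4$ times its derivative there. The fourth-order rate is therefore $2\Omega\lambda^4[B+O(\Omega)]$, with
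\begin{equation}
B=-\frac{25}{24}m_2^2-\frac{13}6m_1m_3+2(u_2,f_{s0})+2\sum_cp_c\bigl[(u_2,f_c)+(f_c,f_c)\bigr]\;.
\label{eq:B}
\end{equation}
Here $f_c=D_c(0)u_1$, with $\hat D$ used in the channel $s0$. As a check, the same expression follows from expanding the adiabatic rate $2\Omega\sum_\mu\llangle\|(1-|\phi\rangle\langle\phi|)\partial_\mu\phi\|^2\rrangle$, where $\phi(x)$ is the normalized $1S$ state perturbed by a frozen field.

The resolvents at $\omega=0$ map polynomials times $\psi$ to polynomials times $\psi$, as in the static calculation of Voloshin and Leutwyler~\cite{VL}. For the potential $2Z/r$, with $Z=-1$ or $1/8$,
\begin{equation}
(h^l+1)\,r^k\psi=\bigl\{[l(l+1)-k(k+1)]r^{k-2}+2(k+1+Z)r^{k-1}\bigr\}\psi\;,
\end{equation}
and $(\psi,r^k\psi)=(k+2)!/2^{k+1}$. This gives
\begin{equation}
u_1=\bigl(\tfrac{64}{425}r^2+\tfrac4{25}r^3\bigr)\psi\;,\qquad u_2=(0.051882\,r^2+0.055124\,r^3+0.019394\,r^4)\psi\;.
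\end{equation}
It follows that $m_1=702/425$, $m_2=1.00544$, $m_3=0.65648$ and $(u_1,u_1)/m_2=12.3$. The functions $f_c$ are listed in Table~\ref{tab:f}.

\begin{table}[htb]
\begin{tabular}{|c|ccccc|c|c|}
\hline
$c$ & $1$ & $r$ & $r^2$ & $r^3$ & $r^4$ & $(u_2,f_c)$ & $(f_c,f_c)$\\
\hline
$s0$ & $-1.964118$ & $0$ & $0.275294$ & $0.091765$ & $0.02$ & $10.353$ & $15.986$\\
$s2$ & $0$ & $0$ & $0.107647$ & $0.071765$ & $0.02$ & $9.402$ & $11.360$\\
$o0$ & $0.135156$ & $0.152050$ & $0.107702$ & $0.056095$ & $0.015610$ & $8.233$ & $8.921$\\
$o2$ & $0$ & $0$ & $0.042953$ & $0.044742$ & $0.015610$ & $6.309$ & $5.104$\\
\hline
\end{tabular}
\caption{\label{tab:f}Coefficients of the polynomials $f_c/\psi$ and the products needed in Eq.~\ref{eq:B}. All entries are rational numbers, shown rounded.}
\end{table}

Separating the singlet and octet channels in the last sum of Eq.~\ref{eq:B},
\begin{equation}
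B=-1.053-2.349+20.706+11.310+16.659=45.273\;.
\end{equation}
Then $B/m_2=45.0$, and $\tau_\Env/\tau_R=2m_2\lambda^2$ gives Eq.~\ref{eq:22}.

For the $2S$ state $\Delta=-3/4$, and the radial function is $(1-r/2)e^{-r/2}/\sqrt2$. From $u_1$ we get $\alpha_{2S}(0)=-2.833$. The radial function of $(h_o^{l=1}+\frac14)^{-1}r\psi_{2S}$ is
\begin{equation}
-\bigl(\tfrac{64}{663}r+\tfrac{12}{221}r^2+\tfrac2{17}r^3\bigr)e^{-r/2}/\sqrt2\;,
\end{equation}
which gives $\alpha_{2S}(\Delta)=-8.252$. For $\Omega\to0$, Eq.~\ref{eq:W} is dominated by the peaks at $\omega=0$ and $\omega=\Delta$. Hence $W_{2S}=\lambda^4\Omega\,[\alpha_{2S}(0)+\alpha_{2S}(\Delta)]^2/(12\Delta^2)$, which is Eq.~\ref{eq:2S}.

\section{\label{app:finite}Finite memory}

For $v_o=0$ the octet resolvent is diagonal in momentum space. With $v=1+p^2$, the $1S$ wavefunction is $8\sqrt\pi/v^2$, and
\begin{equation}
r_jD_o(\omega)r_i\psi\;\to\;32\sqrt\pi\,\frac{\partial}{\partial p_j}\frac{p_i}{v^3(v+\omega)}\;.
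\end{equation}
The channels $o0$ and $o2$ of Eq.~\ref{eq:z4exp} add up to $-\frac58I(\omega)$, where $I$ is the bilinear matrix element of $D_o(2\omega)$ in this state, summed over $i$ and $j$. Explicitly,
\begin{align}
\alpha(\omega)&=\frac{512}\pi\int_0^\infty\frac{p^4\,dp}{v^6(v+\omega)}\;,\\
I(\omega)&=\frac{512}\pi\int_0^\infty p^2dp\;\frac{2v^2(v+\omega)^2+[7v^2-(8-5\omega)v-6\omega]^2}{v^8(v+\omega)^4(v+2\omega)}\;.
\end{align}
The first is the dispersion integral of the dipole strength of Ref.~\cite{Peskin}.

For a rational function $f=O(v^{-2})$, the integral $\frac2\pi\int_0^\infty p^2f\,dp$ is minus the sum of the residues of $\sqrt{1-v}\,f(v)$ at the poles of $f$. For $\alpha$ this gives Eq.~\ref{eq:alpha}. For $I$, the poles at $v=-\omega$, $-2\omega$ and $0$ give the three terms of Eq.~\ref{eq:I}, in that order.

As checks, Eq.~\ref{eq:I} is regular at the origin, where $I=10.055-32.45\,\omega+\dots$ and $\alpha=\frac74-\frac98\omega+\dots$. At large $\omega$ it tends to $\langle r^4\rangle/(2\omega^3)=45/(4\omega^3)$, as it must. Finally, $w_4^{oo}=\frac54\lambda^4\,\im I(-i\Omega)$ gives Eq.~\ref{eq:ratio}.

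\end{document}
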